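\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}[teor]{Definition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{ejem}[teor]{Example}
\newtheorem{rem}[teor]{Remark}

\def\A{\mathcal A}\def\D{\mathcal D}\def\Hc{\mathcal H}\def\Pc{\mathcal P}
\def\Q{\mathcal Q}\def\Sc{\mathcal S}\def\T{\mathcal T}\def\U{\mathcal U}
\def\V{\mathcal V}\def\W{\mathcal W}\def\X{\mathcal X}\def\Y{\mathcal Y}
\def\Der{\mathbf D}\def\K{\mathbf K}
\def\Mod{\mathrm{Mod}\text{-}}\def\proj{\mathrm{proj}\text{-}}
\def\fp{\mathrm{fp}}\def\cone{\mathrm{cone}}\def\Map{\mathrm{Map}}
\def\Ext{\mathrm{Ext}}\def\Prod{\mathrm{Prod}}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Locally finitely presented hearts and compact generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$t$-structure, heart, compactly generated, locally finitely presented, locally coherent, cosilting, elementary cogenerator.}
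\subjclass[2020]{18G80, 18E10, 16E35}

\begin{abstract}
Saor\'in and \v{S}\v{t}ov\'i\v{c}ek proved that compactly generated $t$-structures have locally finitely presented hearts. We prove a converse. Let $\tau$ be a $t$-structure on a compactly generated stable $\infty$-category, with co-aisle closed under filtered colimits. Its heart is locally finitely presented if and only if every non-zero object of the heart has a non-zero finitely generated subobject, if and only if $\tau$ has the same bounded part as some compactly generated $t$-structure. When $\tau$ lies between two shifts of a compactly generated $t$-structure, these conditions hold if and only if $\tau$ itself is compactly generated. In particular, a bounded cosilting complex over any ring has a locally finitely presented heart exactly when it is of cofinite type. An example with a locally finite heart shows that boundedness cannot be dropped. We deduce criteria for local coherence over arbitrary rings, and we answer a question of Laking in the negative.
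\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A $t$-structure $\tau$ on a triangulated category $\D$ determines an Abelian subcategory $\Hc$, its heart \cite{BBD}. When $\D$ is compactly generated and has an enhancement, the usual source of Grothendieck hearts is the class of \emph{homotopically smashing} $t$-structures, those whose co-aisle is closed under filtered homotopy colimits \cite{SSV}. By a theorem of Laking \cite[Theorem~4.6]{La}, a left non-degenerate smashing $t$-structure belongs to this class precisely when its heart is a Grothendieck category.

\smallskip
Parra, Saor\'in and Virili \cite{PSV} posed the problem of deciding when such a heart is locally finitely presented, or locally coherent. The general result available is a sufficient condition, due to Saor\'in and \v{S}\v{t}ov\'i\v{c}ek \cite[Theorem~1.6]{SS}: if $\tau$ is compactly generated, then $\Hc$ is locally finitely presented. Over a commutative Noetherian ring every homotopically smashing $t$-structure is compactly generated \cite{HN}, but this already fails over valuation domains \cite{Ba,BH}. For a single Happel-Reiten-Smal\o\ (HRS) tilt of a module category the sufficient condition is also necessary, by \cite[Theorem~6.1]{PSV} and \cite{BP}. To our knowledge, necessity was not known for longer cosilting complexes, not even for $2$-cotilting modules.

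\smallskip
Here we solve the problem of local finite presentability for all homotopically smashing $t$-structures. We use stable $\infty$-categories as enhancements. We write $\D^{[-n,0]}$ for the objects concentrated in degrees $-n,\dots,0$ with respect to $\tau$, and $\D^b$ for the $\tau$-bounded objects.

\medskip\noindent
{\bf Theorem A.}
{\em Let $\D$ be a compactly generated (or just dualizable) stable $\infty$-category and $\tau$ a homotopically smashing $t$-structure on $\D$, with heart $\Hc$. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\Hc$ is locally finitely presented;
\item every non-zero object of $\Hc$ has a non-zero finitely generated subobject;
\item the $\infty$-category $\D^{[-n,0]}$ is compactly generated for every $n\geq0$;
\item there is a $t$-exact equivalence $\D^b\simeq(\D')^b$, where $\D'$ is a compactly generated stable $\infty$-category with a compactly generated $t$-structure.
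\end{enumerate}}

\medskip
So each locally finitely presented heart of this kind, together with the stable subcategory of $\D$ that it spans, comes from the theorem of Saor\'in and \v{S}\v{t}ov\'i\v{c}ek. Under a boundedness hypothesis the ambient category does not have to be changed.

\medskip\noindent
{\bf Theorem B.}
{\em Let $\D$ be a compactly generated stable $\infty$-category and $\tau$ a homotopically smashing $t$-structure with aisle $\U$. Suppose that $\W[n]\subseteq\U\subseteq\W$, where $n\geq0$ and $\W$ is the aisle of a compactly generated $t$-structure. Then the conditions of Theorem~A hold if and only if $\tau$ is compactly generated.}

\medskip
In this range, a failure of compact generation is therefore always visible in the abstract Abelian category $\Hc$: some non-zero object has no non-zero finitely generated subobject. For rings we obtain the following extension, to complexes of any length, of the module-theoretic case of \cite[Corollary~C]{PSV}.

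\medskip\noindent
{\bf Corollary C.}
{\em Let $R$ be a ring and $C$ a bounded cosilting complex of right $R$-modules, for instance an $n$-cotilting module. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item the heart associated with $C$ is locally finitely presented;
\item every non-zero object of this heart has a non-zero finitely generated subobject;
\item $C$ is of cofinite type, that is, its $t$-structure is compactly generated;
\item $C$ is equivalent to the character dual of a bounded silting complex of left $R$-modules.
\end{enumerate}}

\medskip
The hypothesis of Theorem~B cannot be replaced by non-degeneracy, however strong a finiteness condition we put on the heart.

\medskip\noindent
{\bf Theorem D.}
{\em There is a small preadditive category $\A$, with $\Mod\A$ locally Noetherian, and a non-degenerate homotopically smashing $t$-structure on $\Der(\A)$ that has a locally finite heart and is not compactly generated.}

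\medskip
We then turn to local coherence. A criterion for all homotopically smashing $t$-structures is given in Theorem~\ref{thm.coherent}. Over a ring, our results read as follows.

\medskip\noindent
{\bf Theorem E.}
{\em Let $C$ be a bounded cosilting complex over a ring $R$, with $t$-structure $\tau$, aisle $\U$ and heart $\Hc$.
\begin{enumerate}[\rm (1)]
\item $\Hc$ is locally coherent if and only if $C$ is of cofinite type and $H^{-1}_\tau(f)$ has finitely generated image for every $f\colon s\to B[1]$ with $s\in\U$ perfect and $B\in\Hc$.
\item $C$ is an elementary cogenerator if and only if $\tau$ restricts to $\K^-(\proj R)$.
\item The conditions in {\rm(2)} imply that $\Hc$ is locally coherent. The converse holds when $C$ is cotilting, and it fails for some $2$-term cosilting complexes.
\end{enumerate}}

\medskip
The last assertion answers the question of Laking recorded in \cite[Section~8.4]{PSV}. The link between local coherence and elementary cogenerators in the cotilting case is due to Laking \cite[Section~5]{La}. The criterion by restriction is a counterpart of \cite[Corollary~E]{PSV} for cotilting complexes of any length. Other results on restriction and coherence can be found in \cite{Sa,MZ,HL}. The criterion in (1) is stated inside $\Hc$, and we do not translate it into a condition on modules.

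\smallskip
Theorems~A and B rest on one construction (Lemma~\ref{lem.torus}), modeled on Mather's mapping torus trick for finitely dominated spaces \cite{Ma}. We want to factor a morphism from a compact object to an object of $\U$ through an object that is both compact and in $\U$. The construction turns an approximate solution of this problem into one whose defect is shifted by one degree. If we keep the intermediate object compact, we get Theorem~B. If we keep it in $\U$, we get Theorem~A.

\smallskip
Section~\ref{sec.prelim} collects the background on $t$-structures, and Section~\ref{sec.aisle} contains the construction. Theorems~A and B and Corollary~C are proved in Section~\ref{sec.lfp}. Section~\ref{sec.coh} treats local coherence, and Section~\ref{sec.ex} gives the two counterexamples.

\section*{List of symbols}

\begin{itemize}
\item $\D$ is a cocomplete stable $\infty$-category and $\D^c$ is its subcategory of compact objects;
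\item $\Map(X,Y)$ is a mapping space and $\D(X,Y):=\pi_0\Map(X,Y)$;
\item $\X^\perp:=\{Y:\D(X,Y)=0\text{ for all }X\in\X\}$, and ${}^\perp\X$ is defined dually;
\item $\X*\Y$ is the class of the $Z$ that fit in a triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$;
\item $\tau$ is a $t$-structure on $\D$, with aisle $\U=\D^{\leq0}$, co-aisle $\V=\D^{\geq1}=\U^\perp$ and heart $\Hc$;
\item $\tau^{\leq n}$, $\tau^{\geq n}$ and $H^n=H^n_\tau$ are the truncation and cohomology functors of $\tau$;
\item $\Der^{\leq n}$ and $\Der^{\geq n}$ refer to the standard $t$-structure of a derived category.
\end{itemize}

\section{Preliminaries on $t$-structures}\label{sec.prelim}

The material of this section is known. We include it in the form in which it will be used.

\subsection{Homotopically smashing $t$-structures}

We call $\tau$ {\bf homotopically smashing} if $\V$ is closed under filtered colimits. As $\U$ is closed under all colimits, the truncation functors and $H^0$ then preserve filtered colimits. Hence direct limits in $\Hc$ are exact and are computed in $\D$. If $\D$ is compactly generated, each $X\in\D$ is the filtered colimit of the compact objects over it, so that
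\begin{equation}\label{eq.H0}
H^0(X)\cong{\varinjlim}_{c\to X}H^0(c)\qquad(c\in\D^c).
\end{equation}
In particular, $\Hc$ is a Grothendieck category. We will often use that $A\in\Hc$ is finitely generated if and only if $\varinjlim\Hc(A,B_i)\to\Hc(A,\varinjlim B_i)$ is injective for every direct system $(B_i)$, see \cite[Proposition~1.1]{PSV}.

\subsection{Compactly generated $t$-structures}

Suppose that $\D$ is compactly generated. We call $\tau$ {\bf compactly generated} if $\V=(\U\cap\D^c)^\perp$.

\begin{defi}
A class $\X\subseteq\D$ {\bf approximates} an object $Y$ if every morphism from a compact object to $Y$ factors through an object of $\X$. It approximates $\U$ if it approximates every object of $\U$.
\end{defi}

For versions of the next lemma without enhancements, see \cite[Appendix]{KN} and \cite[Section~8]{SS}.

\begin{lema}\label{lem.cg}
Let $\Sc\subseteq\D^c$ contain $0$ and be closed under extensions and under $[1]$. Then $\Sc^\perp$ is the co-aisle of a homotopically smashing $t$-structure with locally finitely presented heart. For $Y\in\D$, the following are equivalent:
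\begin{enumerate}[\rm (1)]
\item $Y$ is in the aisle;
\item $Y$ is a filtered colimit of objects of $\Sc$;
\item $\Sc$ approximates $Y$.
\end{enumerate}
\end{lema}
\begin{proof}
The class $\Sc$ is closed under finite colimits, so the morphisms $s\to Y$ with $s\in\Sc$ form a filtered $\infty$-category. Put $U:=\colim s$ and $V:=\cone(U\to Y)=\colim\cone(s\to Y)$. A morphism $s'\to V$ with $s'\in\Sc$ lifts to some $\cone(s\to Y)$. The pullback $s''$ of $Y\to\cone(s\to Y)\leftarrow s'$ lies in $s*s'\subseteq\Sc$, and $s'$ maps to zero in $\cone(s''\to Y)$. Hence $V\in\Sc^\perp$. Mapping spaces from $\Sc$ to $\Sc^\perp$ are contractible, so colimits of objects of $\Sc$ lie in ${}^\perp(\Sc^\perp)$. This gives the $t$-structure and (1)$\Leftrightarrow$(2). By compactness, the $t$-structure is homotopically smashing and (2) implies (3).

Assume (3). For every $c\to Y$ with $c$ compact, the induced morphism $\tau^{\geq1}c\to V$ is zero. Since $V=\colim_{c\to Y}\tau^{\geq1}c$, all morphisms from compact objects to $V$ vanish. Thus $V=0$, which is (1).

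Finally, the objects $H^0(s)$ with $s\in\Sc$ are finitely presented, because $\Hc(H^0(s),-)\cong\D(s,-)$ on $\Hc$. They generate $\Hc$ by (2).
\end{proof}

\section{Finiteness conditions in the aisle}\label{sec.aisle}

Throughout this section $\tau$ is homotopically smashing. We first measure how close an object is to being compact. We then show how finitely generated objects of $\Hc$ can be used to improve approximations of $\U$.

\subsection{Finitely $n$-presented objects}

The following notion extends that of \cite[Section~1.2]{PSV} to complexes. It corresponds to Lurie's modules that are perfect to order $n$ \cite[Section~2.7]{SAG}.

\begin{defi}
Let $n\in\mathbb Z$. An object $X\in\D$ is {\bf finitely $n$-presented} if the canonical map
\begin{equation}\label{eq.comp}
\varinjlim\D(X,W_i)\longrightarrow\D(X,\colim W_i)
\end{equation}
is injective for all filtered diagrams $(W_i)$ in $\D^{\geq-n}$, and bijective for all those in $\D^{\geq-n+1}$. These objects form the class $\fp_n(\D)$, and $\fp_\infty(\D):=\bigcap_n\fp_n(\D)$.
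\end{defi}

Directly from the definition, $\D^c\subseteq\fp_{n+1}(\D)=\fp_n(\D)[1]\subseteq\fp_n(\D)$. Also, whether $X$ lies in $\fp_n(\D)$ depends only on $\tau^{\geq-n}X$.

\begin{lema}\label{lem.fpn}
\begin{enumerate}[\rm (1)]
\item $\fp_n(\D)$ is closed under extensions and direct summands.
\item An object $X\in\U$ is in $\fp_0(\D)$ if and only if $H^0(X)$ is finitely generated.
\item Let $X\in\U$ and $n\geq0$. Then $\tau^{\geq-n}X$ is compact in $\D^{[-n,0]}$ if and only if \eqref{eq.comp} is bijective for all filtered diagrams in $\D^{\geq-n}$. This holds when $X\in\fp_{n+1}(\D)$, and it implies that $X\in\fp_n(\D)$.
\end{enumerate}
\end{lema}
\begin{proof}
(1). Closure under summands is clear. A triangle $X\to Y\to Z\to X[1]$ with $X,Z\in\fp_n(\D)$ gives exact sequences
\[
\D(X,W[-1])\to\D(Z,W)\to\D(Y,W)\to\D(X,W)\to\D(Z,W[1]).
\]
For a diagram in $\D^{\geq-n}$, the comparison map is bijective at the first term and injective at the second and fourth, so it is injective at the third. For a diagram in $\D^{\geq-n+1}$, it is bijective at the first, second and fourth terms and injective at the fifth, so it is bijective at the third.

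\smallskip\noindent
(2). We have $\D(X,W)\cong\Hc(H^0(X),H^0(W))$ for $W\in\D^{\geq0}$.

\smallskip\noindent
(3). For $W\in\D^{\geq-n}$ we have $\Map(X,W)\simeq\Map(\tau^{\geq-n}X,\tau^{\leq0}W)$, and the homotopy groups of this space are the groups $\D(X,W[-j])$ with $j\geq0$.
\end{proof}

\subsection{Finitely generated objects in the heart}

For the rest of the section, $\D$ is compactly generated. The next argument is of the kind used for continuous lattices. For the related notion of a compactly assembled $t$-structure, see \cite{Ef}.

\begin{lema}\label{lem.lfg}
If every non-zero object of $\Hc$ has a non-zero finitely generated subobject, then $\Hc$ is locally finitely generated.
\end{lema}
\begin{proof}
For a subobject $Z'$ of $Z\in\Hc$, write $Z'\ll Z$ if $Z'$ is the image of $H^0(x)$ for some $x\colon c\to Z$ with $c$ compact. By \eqref{eq.H0}, $Z$ is the directed union of these subobjects. By compactness of $c$, if $Z'\ll Z\subseteq\bigcup E_i$ for a directed union in $\Hc$, then $Z'\subseteq E_i$ for some $i$.

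Let $Y\in\Hc$, let $Y'$ be the sum of its finitely generated subobjects, and suppose that $Y'\neq Y$. By hypothesis there is $Y'\subsetneq Z\subseteq Y$ with $Z/Y'$ finitely generated. Choose $Z_1\ll Z$ and then $Z_0\ll Z_1$, both mapping onto $Z/Y'$. Then $Z$ is the directed union of the $Z_0+A$, with $A\subseteq Y'$ finitely generated. Hence $Z_1\subseteq E:=Z_0+A$ for one such $A$. If $E=\bigcup E_i$ is a directed union, then some $E_i$ contains $Z_0$, because $Z_0\ll Z_1\subseteq E$, and some $E_i$ contains $A$. So $E$ is finitely generated. This gives $Z_0\subseteq Y'$, a contradiction.
\end{proof}

\subsection{The mapping torus}

The following lemma is the main step of the paper.

\begin{lema}\label{lem.torus}
Suppose that $\Hc$ is locally finitely generated.
\begin{enumerate}[\rm (1)]
\item The class $\U\cap\fp_0(\D)$ approximates $\U$.
\item Suppose that $\X$ approximates $\U$. Let $\X^+$ be the class of objects $s$ for which there are $c\in\D^c$ and $d\in\X$ with
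\[
s\in c*d[1]*c[1]\qquad\text{and}\qquad\V\cap(d[1])^\perp\subseteq s^\perp.
\]
Then $\X^+$ approximates $\U$.
\end{enumerate}
\end{lema}
\begin{proof}
(1). Any $X\in\U$ is the filtered colimit of the pullbacks $X\times_{H^0(X)}A$, where $A$ runs over the finitely generated subobjects of $H^0(X)$. Such a pullback is an extension of $A$ by $\tau^{\leq-1}X$, so Lemma~\ref{lem.fpn}(2) applies.

\smallskip\noindent
(2). Let $x\colon c\to X$ be given, with $c$ compact and $X\in\U$. By (1) we may assume that $H^0(X)$ is finitely generated. By \eqref{eq.H0}, after factoring $x$ through another compact object, we may also assume that $H^0(x)$ is an epimorphism. Let $\epsilon\colon\tau^{\leq0}c\to c$ be the canonical morphism and form a triangle
\[
\tau^{\leq0}c\xrightarrow{\ x\epsilon\ }X\xrightarrow{\ q\ }Z\longrightarrow(\tau^{\leq0}c)[1].
\]
Then $Z\in\U$ and $H^0(Z)=0$, so $Z\in\U[1]$. Therefore $qx$ factors through some $g\colon c\to d[1]$ with $d\in\X$. Form a second triangle
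\[
b\xrightarrow{\ p\ }c\xrightarrow{\ g\ }d[1]\longrightarrow b[1].
\]
Since $qxp=0$, there is $y\colon b\to\tau^{\leq0}c$ with $xp=x\epsilon y$. Put
\[
s:=\cone(p-\epsilon y\colon b\to c).
\]
The morphism $x$ factors through $s$, because $x(p-\epsilon y)=0$. Moreover $s\in c*b[1]\subseteq c*d[1]*c[1]$.

Let $V\in\V$. For any $\phi\colon b\to c$, we have $\D(\cone(\phi),V)=0$ if and only if $\D(\phi,V)$ is injective and $\D(\phi,V[-1])$ is surjective. Now $\epsilon y$ factors through $\U$, and both $V$ and $V[-1]$ lie in $\V$. So these two maps are the same for $\phi=p$ and for $\phi=p-\epsilon y$. Hence $\D(d[1],V)=0$ implies $\D(s,V)=0$.
\end{proof}

\section{Locally finitely presented hearts}\label{sec.lfp}

We now iterate Lemma~\ref{lem.torus} in two ways. Unless otherwise stated, $\D$ is compactly generated and $\tau$ is homotopically smashing.

\subsection{When $\tau$ is bounded by a compactly generated $t$-structure}

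\begin{proof}[Proof of Theorem~B]
If $\tau$ is compactly generated, then $\Hc$ is locally finitely presented by Lemma~\ref{lem.cg}, and so it satisfies condition (2) of Theorem~A. Conversely, assume that condition, so that $\Hc$ is locally finitely generated by Lemma~\ref{lem.lfg}. For $m\geq0$ put
\[
\V_m:=\V\cap(\W[m])^\perp\qquad\text{and}\qquad\X_m:=\D^c\cap{}^\perp\V_m.
\]
The class $\X_0$ contains $\W\cap\D^c$. Since $\U\subseteq\W$, it approximates $\U$ by Lemma~\ref{lem.cg}.

We claim that $\X_m^+\subseteq\X_{m+1}$. Let $s\in\X_m^+$, with $d\in\X_m$ as in Lemma~\ref{lem.torus}. Then $s$ is compact. If $V\in\V_{m+1}$, then $V[-1]\in\V_m$, so $\D(d[1],V)=0$ and hence $\D(s,V)=0$. This proves the claim.

By induction, every $\X_m$ approximates $\U$. The inclusion $\W[n]\subseteq\U$ gives $\V_n=\V$ and $\X_n=\U\cap\D^c$. By Lemma~\ref{lem.cg}, $\U$ is the aisle generated by $\U\cap\D^c$.
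\end{proof}

An object $C\in\D$ is {\bf cosilting} if the classes
\[
\D^{\leq0}=\{X:\D(X,C[j])=0\text{ for }j<0\},\qquad\D^{\geq0}=\{X:\D(X,C[j])=0\text{ for }j>0\}
\]
form a $t$-structure with $C\in\D^{\geq0}$. Two cosilting objects are equivalent if they give the same $t$-structure. A {\bf bounded cosilting complex} is a bounded complex of injective modules that is cosilting in $\Der(R)$. Bounded silting complexes are defined dually, using arbitrary projective modules.

\begin{proof}[Proof of Corollary~C]
Bounded cosilting complexes are pure-injective \cite[Section~3]{MV}, so the $t$-structure of $C$ is homotopically smashing \cite[Theorem~4.6]{La}. If $C$ is concentrated in degrees $a,\dots,b$, then $\Der^{\leq a}\subseteq\U\subseteq\Der^{\leq b}$. The proof of Theorem~B now gives (3)$\Rightarrow$(1)$\Rightarrow$(2)$\Rightarrow$(3). The equivalence (3)$\Leftrightarrow$(4) is a theorem of Angeleri H\"ugel and Hrbek \cite[Section~3]{AH}: character duality gives a bijection, up to equivalence, from bounded silting complexes to bounded cosilting complexes of cofinite type.
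\end{proof}

For example, $C$ is of cofinite type as soon as its heart is locally Noetherian, locally coherent or semi-artinian.

\subsection{The truncated aisles}

\begin{prop}\label{prop.trunc}
Suppose that $\Hc$ is locally finitely generated. For every $n\geq0$, the class $\U\cap\fp_n(\D)$ approximates $\U$, and $\D^{[-n,0]}$ is compactly generated.
\end{prop}
\begin{proof}
Let $\X=\U\cap\fp_n(\D)$ and $s\in\X^+$. Then $s\in\fp_{n+1}(\D)$ by Lemma~\ref{lem.fpn}(1). Also $s\in{}^\perp\V=\U$, because $d[1]\in\U$ for $d\in\X$. The first assertion follows from Lemma~\ref{lem.torus} by induction.

Let $\mathcal K$ be the subcategory of compact objects of $\D^{[-n,0]}$. By Lemma~\ref{lem.fpn}(3), each $k\in\mathcal K$ is a retract of some $\tau^{\geq-n}c$ with $c\in\D^c$, so $\mathcal K$ is essentially small. By the same lemma and the first assertion for $n+1$, the class $\mathcal K$ approximates every object of $\D^{[-n,0]}$.

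Given $Y\in\D^{[-n,0]}$, let $Y'$ be the filtered colimit of all $k\to Y$ with $k\in\mathcal K$. Then $\Map(k,Y')\simeq\Map(k,Y)$ for $k\in\mathcal K$. By \eqref{eq.H0}, the map $H^0(Y')\to H^0(Y)$ is an epimorphism, so the fiber $F$ of $Y'\to Y$ lies in $\D^{[-n,0]}$. As $F\in\mathcal K^\perp$ and $\mathcal K$ approximates $F$, we get $F=0$.
\end{proof}

\subsection{A compactly generated model}

In this subsection we assume that all the $\D^{[-n,0]}$ are compactly generated, and we construct $\D'$. The construction follows the passage from quasi-coherent to ind-coherent sheaves (see \cite{Kr} and \cite[Section~C.6]{SAG}), but it uses no coherence.

Let $\widehat\D:=\lim_n\D^{\geq-n}$ be the left completion of $\D$, the limit being taken along the truncation functors. By \cite[Proposition~1.2.1.17]{HA}, it is a stable $\infty$-category with a $t$-structure, and the exact functor $\D\to\widehat\D$ identifies $\D^{\geq-n}$ with $\widehat\D^{\geq-n}$ for all $n$. The transition functors are left adjoints. Hence $\widehat\D$ is cocomplete, colimits are computed in each $\D^{\geq-n}$ separately, and the $t$-structure is homotopically smashing. Write $\widehat\U$ for its aisle and put
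\[
\Sc:=\widehat\U\cap\fp_\infty(\widehat\D),\qquad\Pc:=\textstyle\bigcup_m\Sc[-m].
\]
By Lemma~\ref{lem.fpn}, $\Pc$ is a stable subcategory closed under direct summands. It is essentially small, since an object of $\Sc$ is a compatible family of compact objects of the $\D^{[-n,0]}$.

\begin{lema}\label{lem.pseudo}
Let $X\in\widehat\U$, let $f\colon t\to X$ with $t\in\Pc$, and let $A\subseteq H^0(X)$ be finitely generated. Then $f$ factors through a morphism $s\to X$ with $s\in\Sc$ whose image on $H^0$ contains $A$.
\end{lema}
\begin{proof}
\emph{Step 1: for each $n\geq0$, the statement holds with $\widehat\U\cap\fp_n(\widehat\D)$ in place of $\Sc$.} Write $\tau^{\geq-n}X$ as a filtered colimit of compact objects $k$ of $\D^{[-n,0]}$. For one of them, $t\to\tau^{\geq-n}X$ factors through $k$ and the image of $H^0(k)$ contains $A$. Let $s$ be the pullback of $X\to\tau^{\geq-n}X\leftarrow k$. Then $\tau^{\geq-n}s\simeq k$, so Lemma~\ref{lem.fpn}(3) applies.

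\smallskip\noindent
\emph{Step 2: if $X\in\fp_n(\widehat\D)$ with $n\geq0$, then $f$ factors through a morphism $X'\to X$ with $X'\in\widehat\U\cap\fp_{n+1}(\widehat\D)$ and with cone in $\widehat\U[n+1]$.} Step~1 gives such a factorization with cone $Z\in\widehat\U$. Suppose that $Z\in\widehat\U[j]$ for some $0\leq j\leq n$. Since $Z\in X*X'[1]\subseteq\fp_n(\widehat\D)$, the object $H^{-j}(Z)$ is finitely generated. By Step~1 there are $e\in\widehat\U\cap\fp_{n+1}(\widehat\D)$ and a morphism $e[j]\to Z$ that is an epimorphism on $H^{-j}$. The morphism $X'\to X$ factors through $X'':=X\times_Ze[j]$, and $X''\in X'*e[j]\subseteq\widehat\U\cap\fp_{n+1}(\widehat\D)$. The cone of $X''\to X$ is that of $e[j]\to Z$, so it lies in $\widehat\U[j+1]$. We conclude by induction on $j$.

\smallskip\noindent
\emph{Step 3.} Apply Step~1 with $n=0$, and then Step~2 repeatedly. We obtain a tower $\cdots\to X_1\to X_0\to X$ with compatible lifts of $f$. Here $X_n\in\widehat\U\cap\fp_n(\widehat\D)$, the image of each $H^0(X_n)$ contains $A$, and $X_{n+1}\to X_n$ is an equivalence after applying $\tau^{\geq-n+1}$. The tower is eventually constant in each $\D^{\geq-m}$. So it has a limit $s$ in $\widehat\D$, with $\tau^{\geq-m}s\simeq\tau^{\geq-m}X_n$ for $n>m$. It follows that $s\in\Sc$, and $s\to X$ is the required morphism.
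\end{proof}

Let $\D':=\mathrm{Ind}(\Pc)$, whose subcategory of compact objects is $\Pc$. Give it the $t$-structure that Lemma~\ref{lem.cg} associates with $\Sc$.

\begin{prop}\label{prop.model}
There is a $t$-exact equivalence $\D^b\simeq(\D')^b$.
\end{prop}
\begin{proof}
Let $\Lambda\colon\D'\to\widehat\D$ be the colimit-preserving extension of the inclusion of $\Pc$, and let $\Phi$ be its right adjoint, the restricted Yoneda functor. Clearly $\Phi(\widehat\D^{\geq1})\subseteq\Sc^\perp$. If $X\in\widehat\U$, then $\Sc$ approximates $\Phi X$ by Lemma~\ref{lem.pseudo}, so $\Phi X$ is in the aisle by Lemma~\ref{lem.cg}. Thus $\Phi$ is $t$-exact and $\Lambda$ is right $t$-exact. The restriction of $\Phi$ to $\Hc$ kills no non-zero object, again by Lemma~\ref{lem.pseudo}, and so it reflects isomorphisms. It preserves direct limits, because $\Pc\subseteq\fp_\infty(\widehat\D)$.

Consequently $H^0\Phi\Lambda\cong\Phi H^0\Lambda$ preserves filtered colimits. The unit $Y\to\Phi\Lambda Y$ is an equivalence for $Y\in\Pc$, so it induces isomorphisms on cohomology for all $Y\in\D'$. By the triangle identity, the counit $\Lambda\Phi X\to X$ also induces isomorphisms on cohomology.

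If $Y\in(\D')^{[a,b]}$, then $\Lambda Y\in\widehat\D^{\leq b}$ and $H^j(\Lambda Y)=0$ for $j<a$. An object of $\widehat\D$ that is bounded above and has no cohomology is zero, since all its components in the $\D^{\geq-n}$ are. Hence $\Lambda Y\in\widehat\D^{[a,b]}$. So $\Lambda$ and $\Phi$ restrict to functors between $(\D')^b$ and $\widehat\D^b=\D^b$, and there the unit and the counit are equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Suppose first that $\D$ is compactly generated. The implication (1)$\Rightarrow$(2) is clear. Lemma~\ref{lem.lfg} and Proposition~\ref{prop.trunc} give (2)$\Rightarrow$(3). Proposition~\ref{prop.model} gives (3)$\Rightarrow$(4), and Lemma~\ref{lem.cg} gives (4)$\Rightarrow$(1).

If $\D$ is dualizable, there is a fully faithful functor $j\colon\D\to\mathcal E$ into a compactly generated stable $\infty$-category, with a colimit-preserving right adjoint $q$ (see \cite[Section~D.7]{SAG}). Then $j(\U)$ and $q^{-1}(\V)$ are the aisle and the co-aisle of a homotopically smashing $t$-structure on $\mathcal E$, with truncations $j\tau^{\leq0}qX\to X$. All its bounded objects lie in $j(\D)$, so $\mathcal E^b\simeq\D^b$. Each of the four conditions depends only on the bounded part, and so the first case applies.
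\end{proof}

\section{Locally coherent hearts}\label{sec.coh}

In this section $\D$ is compactly generated and $\tau$ is homotopically smashing. We first give a general criterion for local coherence, and then compare it with the elementary cogenerator condition.

\subsection{A general criterion}

Suppose that $\Hc$ is locally finitely presented. By Proposition~\ref{prop.trunc}, some class $\Sc\subseteq\U\cap\fp_2(\D)$ approximates $\U$. In the situation of Theorem~B we can take $\Sc=\U\cap\D^c$.

\begin{teor}\label{thm.coherent}
For $\Hc$ and $\Sc$ as above, the following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\Hc$ is locally coherent;
\item $H^{-1}(f)$ has finitely generated image for all $f\colon s\to B[1]$ with $s\in\Sc$ and $B\in\Hc$.
\end{enumerate}
\end{teor}
\begin{proof}
By \cite[Proposition~1.13]{PSV}, (1) holds if and only if $\Ext^1_\Hc(A,-)$ preserves direct limits for every finitely presented $A$. By \eqref{eq.H0}, the finitely presented objects are the direct summands of the $H^0(s)$ with $s\in\Sc$. So we may take $A=H^0(s)$. The triangle $\tau^{\leq-1}s\to s\to A\to(\tau^{\leq-1}s)[1]$ gives a natural identification
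\[
\Ext^1_\Hc(A,B)=\{f\in\D(s,B[1]):H^{-1}(f)=0\},
\]
and the functor $B\mapsto\D(s,B[1])$ preserves direct limits in $\Hc$.

\smallskip\noindent
(2)$\Rightarrow$(1). The map $\varinjlim\Ext^1_\Hc(A,B_i)\to\Ext^1_\Hc(A,\varinjlim B_i)$ is injective by the identification above. An element of its target comes from some $f_i\colon s\to B_i[1]$. The image of $H^{-1}(f_i)$ is finitely generated and dies in $\varinjlim B_i$, so it dies in some $B_j$. Then $f_j\in\Ext^1_\Hc(A,B_j)$.

\smallskip\noindent
(1)$\Rightarrow$(2). Write the image $I$ of $H^{-1}(f)$ as a directed union $\bigcup I_i$, and let $f_i\colon s\to(B/I_i)[1]$ be induced by $f$. The common image of the $f_i$ in $\D(s,(B/I)[1])$ lies in $\Ext^1_\Hc(A,B/I)=\varinjlim\Ext^1_\Hc(A,B/I_i)$. Hence $H^{-1}(f_j)=0$ for some $j$, that is, $I=I_j$.
\end{proof}

Together with Corollary~C, this proves Theorem~E(1).

\subsection{Elementary cogenerators}

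Let $\tau$ be associated with a pure-injective cosilting object $C$. Then $H^0(C)$ is an injective cogenerator of $\Hc$ and $\D(-,C)\cong\Hc(H^0(-),H^0(C))$, see \cite{AMV}. One calls $C$ an {\bf elementary cogenerator} if the class $\Y$ of pure subobjects of products of copies of $C$ is closed under filtered colimits \cite{La}. Theorem~\ref{thm.coherent} asks that the images of certain morphisms out of cohomology objects be finitely generated. The next lemma (compare \cite[Section~5]{La}) asks this of the cohomology objects themselves.

\begin{lema}\label{lem.elem}
$C$ is an elementary cogenerator if and only if $H^0(c)$ is finitely generated for every $c\in\D^c$.
\end{lema}
\begin{proof}
An object $X$ is in $\Y$ if and only if every non-zero $x\colon c\to X$, with $c$ compact, has a non-zero composite with some morphism $X\to C$. This last condition says that $H^0(x)\neq0$.

Suppose that all the $H^0(c)$ are finitely generated. Let $(X_i)$ be a filtered diagram in $\Y$, and let $x\colon c\to\colim X_i$ satisfy $H^0(x)=0$. Then $x$ comes from some $x_i\colon c\to X_i$ with $H^0(x_i)=0$. So $x_i=0$ and $x=0$.

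Conversely, suppose that $H^0(c)=\bigcup A_i$ is a directed union of proper subobjects. Choose non-zero morphisms $x_i\colon c\to C$ such that $H^0(x_i)$ kills $A_i$. They define a morphism $x\colon c\to X:=\colim_i\prod_{j\geq i}C$, which is non-zero because $c$ is compact. The functor $H^0\colon\D^{\geq0}\to\Hc$ preserves products, so $H^0(c)\to H^0(\prod_{j\geq i}C)$ kills $A_i$. Hence $H^0(x)=0$ and $X\notin\Y$.
\end{proof}

Recall that $C$ is {\bf cotilting} if the class $\Prod(C)$ of summands of products of copies of $C$ is contained in $\Hc$.

\begin{prop}\label{prop.restrict}
Let $C$ be a bounded cosilting complex over a ring $R$. Consider the assertions:
\begin{enumerate}[\rm (1)]
\item $C$ is an elementary cogenerator;
\item $\tau$ restricts to $\K^-(\proj R)$;
\item $\Hc$ is locally coherent.
\end{enumerate}
Then {\rm(1)$\Leftrightarrow$(2)$\Rightarrow$(3)}. If $C$ is cotilting, all three are equivalent.
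\end{prop}
\begin{proof}
Fix $a$ and $b$ with $\Der^{\leq a}\subseteq\U\subseteq\Der^{\leq b}$.

\smallskip\noindent
(1)$\Rightarrow$(2),(3). By Lemma~\ref{lem.elem} and \eqref{eq.H0}, $\Hc$ is locally finitely generated, so $\tau$ is compactly generated by Corollary~C. Now (3) follows from Theorem~\ref{thm.coherent}.

Let $X\in\K^-(\proj R)$. Then $\tau^{\geq0}X\simeq\tau^{\geq0}c_0$ for a perfect brutal truncation $c_0$ of $X$. Given a perfect complex $c_m$, the object $H^{-m-1}(c_m)$ is finitely generated. By Lemma~\ref{lem.cg} there are a perfect $s_m\in\U$ and a morphism $s_m[m+1]\to c_m$ that is an epimorphism on $H^{-m-1}$. Its cone $c_{m+1}$ satisfies $\tau^{\geq-m}c_{m+1}\simeq\tau^{\geq-m}c_m$ and $H^{-m-1}(c_{m+1})=0$. As $\tau$ is non-degenerate, $\tau^{\geq0}X\simeq\colim c_m$. Each $s_m$ is represented by a bounded complex of finitely generated projectives in degrees $\leq b$. So only finitely many $s_m$ contribute to each degree of the iterated cone, and $\tau^{\geq0}X\in\K^-(\proj R)$.

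\smallskip\noindent
(2)$\Rightarrow$(1). For $c$ perfect we have $H^0(c)\in\K^-(\proj R)$. Since $\Hc\subseteq\Der^{\geq a}$, the functor $\Hc(H^0(c),-)$ preserves direct limits. Apply Lemma~\ref{lem.elem}.

\smallskip\noindent
(3)$\Rightarrow$(1), {\em when $C$ is cotilting}. The injectives of $\Hc$ are the objects $E\in\Prod(C)$, and $\D(A,E[j])=0$ for $A\in\Hc$ and $j>0$. By dimension shifting, $\D(A,B[j])\cong\Ext^j_\Hc(A,B)$ for $A,B\in\Hc$. If $A$ is finitely presented, these functors of $B$ preserve direct limits \cite[Proposition~1.13]{PSV}. For $W\in\D^{\geq-n}$ we have $\D(A,W)=\D(A,\tau^{\leq0}W)$, and $\tau^{\leq0}W$ has a finite functorial filtration by shifts of its cohomologies. Hence $A\in\fp_\infty(\D)$.

If $X\in\D^{\leq m}\cap\fp_\infty(\D)$, then $H^m(X)$ is finitely presented, and so $\tau^{\leq m-1}X\in\fp_\infty(\D)$. By descending induction, all cohomologies of a perfect complex are finitely presented. Apply Lemma~\ref{lem.elem}.
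\end{proof}

\section{Two examples}\label{sec.ex}

The first example shows that Theorem~B needs its boundedness hypothesis. The second shows that the last assertion of Proposition~\ref{prop.restrict} needs $C$ to be cotilting.

\subsection{A locally finite heart without compact generation}

We apply the construction of a $\mathbb Z$-algebra from a sequence of objects (see \cite{Po}) to a semisimple category. Fix a field $K$, and let $\Q$ be the category of $\mathbb N$-graded $K$-vector spaces. Let $N_j\in\Q$ be $K$ in the degrees $0,\dots,j$ and zero elsewhere. Let $\A$ be the $K$-linear category with objects $0,1,2,\dots$ and morphisms
\[
\A(j,i):=\Q(N_j,N_i)\ \text{ if }j>i,\qquad\A(i,i):=K\cdot\mathrm{id}_{N_i},\qquad\A(j,i):=0\ \text{ if }j<i.
\]
For $j>i$, the space $\A(j,i)$ has the basis $e_0,\dots,e_i$, where $e_r$ is the identity in degree $r$ and zero elsewhere. Put $P_i:=\A(-,i)$. The radical of $P_i$ is a direct sum of $i+1$ modules, each of whose non-zero submodules has finite codimension. So $\Mod\A$ is locally Noetherian.

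Define $F=(F_r)_{r\geq0}\colon\Mod\A\to\Q$ by
\[
F_r(M):=\varinjlim\big(M(r)\xrightarrow{M(e_r)}M(r+1)\xrightarrow{M(e_r)}M(r+2)\longrightarrow\cdots\big).
\]
This functor is exact and preserves colimits, and $F(P_i)\cong N_i$ naturally in $i$. So it has a right adjoint $G$, given by $G(N)(j)=\Q(N_j,N)$. The functor $G$ is also exact and colimit-preserving, and the counit $FG\to\mathrm{id}$ is an isomorphism. A module lies in $\T:=\ker F$ if and only if its cyclic submodules are finite-dimensional. Thus $\T$ is locally finite.

The adjunction passes to the derived categories. Let $\Gamma X$ be the fiber of $X\to GFX$. Then $\Gamma$ preserves colimits, and it is right adjoint to the inclusion of $\mathcal L:=\{X\in\Der(\A):FX=0\}$. Theorem~D is a consequence of the following result.

\begin{prop}\label{prop.example}
The classes
\begin{align*}
\U&:=\{X\in\Der(\A):\Gamma X\in\Der^{\leq0}\text{ and }F_rX\in\Der^{\leq-r-2}\text{ for all }r\},\\
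\V&:=\{X\in\Der(\A):\Gamma X\in\Der^{\geq1}\text{ and }F_rX\in\Der^{\geq-r-1}\text{ for all }r\}
\end{align*}
are the aisle and the co-aisle of a non-degenerate homotopically smashing $t$-structure, whose heart is equivalent to $\T\times\Q$. Every compact object of $\Der(\A)$ in $\U$ lies in $\Der^{\leq-1}$, and the $t$-structure is not compactly generated.
\end{prop}
\begin{proof}
Write $\D=\Der(\A)$, and let $X\in\U$ and $Y\in\V$. Then $\D(\Gamma X,Y)=\D(\Gamma X,\Gamma Y)=0$. Also $\D(GFX,GFY)=0$, as $G$ is fully faithful, and $\D(GFX,\Gamma Y)=0$, as $GFX\in\Der^{\leq-2}$. Hence $\D(X,Y)=0$.

Now let $X$ be arbitrary. Let $N\to FX$ be given in degree $r$ by the standard truncation of $F_rX$ in cohomological degrees $\leq-r-2$. The pullback $X':=X\times_{GFX}GN$ has $\Gamma X'\simeq\Gamma X$ and $FX'\simeq N$. Since $GN\in\Der^{\leq-2}$, the objects $X'$ and $\Gamma X$ have the same standard truncation in degrees $\geq1$, and this truncation lies in $\mathcal L$. Let $U$ be the standard truncation of $X'$ in degrees $\leq0$. Then $FU\simeq N$, and $\Gamma U$ is the standard truncation of $\Gamma X$ in degrees $\leq0$. So $U\in\U$ and $\cone(U\to X)\in\V$. We therefore have a $t$-structure. It is homotopically smashing and non-degenerate, because $\Gamma$ and $F$ preserve colimits and jointly detect zero objects.

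An object $X$ is in the heart if and only if $\Gamma X\in\T$ and each $F_rX$ is concentrated in cohomological degree $-r-2$. For two such objects $X$ and $Y$, we have $\D(\Gamma X,GFY)=0$ by adjunction, and $\D(GFX,\Gamma Y)=0=\D(GFX,\Gamma Y[1])$ for degree reasons. Hence $X\simeq\Gamma X\oplus GFX$, and the heart is equivalent to $\T\times\Q$.

Clearly $\U\subseteq\Der^{\leq0}$. Suppose that $s\in\U$ is compact and not in $\Der^{\leq-1}$. Represent $s$ by a bounded complex of finite direct sums of the $P_i$. After removing contractible summands, the differential has non-zero components $P_j\to P_i$ only for $j>i$. We claim that, for every $m\geq0$, the term $s^{-m}$ has a summand $P_r$ with $r\geq m$. This contradicts the boundedness of $s$.

The claim holds for $m=0$, since $s^0\neq0$. Assume it for $m$, and let $r\geq m$ be the largest index that occurs in $s^{-m}$. We have $F_r(P_i)=0$ for $i<r$. So the non-zero space $F_r(s^{-m})$ comes entirely from the copies of $P_r$, and the differential of $F_r(s)$ vanishes on it. But $F_r(s)$ is exact in degree $-m$, because $-m>-r-2$. Hence $s^{-m-1}$ has a summand $P_j$ with a non-zero component to $P_r$. Then $j>r\geq m$, which proves the claim.

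Finally, a simple module is a non-zero object of $\U$ that receives no non-zero morphism from $\Der^{\leq-1}$. So $(\U\cap\D^c)^\perp\neq\V$.
\end{proof}

\begin{rem}
The category $\mathcal L$ is dualizable, and its standard $t$-structure is homotopically smashing with locally finite heart $\T$. A compact object of $\mathcal L$ is compact in $\Der(\A)$, and $\mathcal L\cap\Der^{\leq0}\subseteq\U$. By Proposition~\ref{prop.example}, $\mathcal L$ has no non-zero compact object at all.
\end{rem}

\subsection{Laking's question}

Let $\mathbf t$ be a torsion pair in a module category whose HRS heart is a locally coherent Grothendieck category. Laking asked whether $\mathbf t$ comes from a $2$-term cosilting complex that is an elementary cogenerator of the derived category (see \cite[Section~8.4]{PSV}). By Lemma~\ref{lem.elem}, the hearts considered in \cite[Proposition~8.8]{PSV} already give a negative answer. This completes the proof of Theorem~E.

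\begin{ejem}
Let $R$ be a commutative von Neumann regular ring and $I$ an ideal that is not finitely generated, for instance $R=K^{\mathbb N}$ and $I=K^{(\mathbb N)}$. The HRS heart of the torsion pair $\mathbf t:=(\{M:MI=M\},\Mod R/I)$ is locally coherent, but no $2$-term cosilting complex associated with $\mathbf t$ is an elementary cogenerator.
\end{ejem}
\begin{proof}
A module is torsion if and only if each of its elements is fixed by an idempotent of $I$. So $\mathbf t$ is hereditary, and it is the left constituent of a TTF triple. In a locally coherent Grothendieck category, every such torsion pair has a locally coherent heart \cite[Proposition~8.8]{PSV}. This applies here because $R$ is coherent.

For the HRS $t$-structure, $H^0(R)$ is the torsion submodule $I$ of $R$, placed in degree $0$. In the heart it is the directed union of its proper direct summands $eR$, where $e$ runs over the idempotents of $I$. So $H^0(R)$ is not finitely generated, and Lemma~\ref{lem.elem} applies.
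\end{proof}

\end{document}
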